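\documentclass{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Realizing random degrees and marginals]{Realizing random degrees and marginals by switching along a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christo and Michelen proved that, outside an event of probability $e^{-c\sqrt n}$, a random partition of $3n$ is the degree sequence of a $3$-uniform hypergraph, and three random partitions of $n$ are the marginals of a three-dimensional binary contingency table. We give a short proof of both theorems with the same error probability. One switching shows that a partition $d$ of $3n$ is realizable whenever its $\lfloor 12\sqrt{d_1}\rfloor$ largest parts sum to less than $n$. A direct count shows that random partitions meet this condition. The only outside input is the growth rate of the partition function. The same switching also recovers the deterministic criterion of Christo and Michelen, with explicit constants.
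\end{abstract}

\maketitle

\section{Introduction}

Is a typical integer partition a degree sequence? For graphs, realizability is decided by the inequalities of Erd\H{o}s and Gallai \cite{EG}, and Pittel \cite{Pittel} proved that a random partition fails them with probability tending to one. For $3$-uniform hypergraphs the decision problem is NP-complete, by a theorem of Deza, Levin, Meesum and Onn \cite{DLMO}. Nevertheless, Christo and Michelen found that its answer is almost always yes. Throughout, the edges of a $3$-uniform hypergraph are distinct sets of three vertices.

\begin{theorem}[{\cite[Theorem 1]{CM}}]\label{th:hypergraph}
For some absolute constant $c>0$ and all $n\geq1$, a uniformly random partition of $3n$ is the degree sequence of a $3$-uniform hypergraph with probability at least $1-e^{-c\sqrt n}$.
\end{theorem}

They also treated the tripartite version of the problem. A \emph{binary contingency table} with \emph{marginals} $(\lambda,\mu,\nu)$ is a function $M:\mathbb N^3\to\{0,1\}$ such that
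$$\sum_{j,k}M(i,j,k)=\lambda_i,\qquad \sum_{i,k}M(i,j,k)=\mu_j,\qquad \sum_{i,j}M(i,j,k)=\nu_k\,.$$
The following theorem settled a conjecture that Pak and Panova \cite{PP} made while bounding Kronecker coefficients.

\begin{theorem}[{\cite[Theorem 2]{CM}}]\label{th:table}
For some absolute constant $c>0$ and all $n\geq1$, three independent uniformly random partitions of $n$ are the marginals of a binary contingency table with probability at least $1-e^{-c\sqrt n}$.
\end{theorem}

The proof in \cite{CM} moves the partitions upward in the dominance order and packs squares and cubes into the table in three stages, the last of which is an induction on the largest part. It then applies a large deviation form of the limit shape theorem for random partitions. For \cref{th:hypergraph}, a further argument cuts a partition of $3n$ into three partitions of $n$. In this note we prove both theorems without any of these steps, using one switching lemma and one counting estimate. We do not revisit the negative results of \cite{CM} on pyramids and linear hypergraphs.

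\subsection{A deterministic criterion}

We write $d\vdash N$ if $d=(d_1\geq d_2\geq\cdots)$ is a partition of $N$, padded with zeros. Both theorems will come from the following condition, which says that the few largest parts hold less than a third of the total.

\begin{theorem}\label{th:criterion}
Let $n\geq1$ and suppose that $d\vdash 3n$ satisfies
\begin{equation}\label{eq:criterion}
\sum_{j\leq 12\sqrt{d_1}}d_j<n\,.
\end{equation}
Then $d$ is the degree sequence of a $3$-uniform hypergraph. If, in addition, $d$ is obtained by pooling the parts of $\lambda,\mu,\nu\vdash n$, then there is a binary contingency table with marginals $(\lambda,\mu,\nu)$.
\end{theorem}

The number of terms in \eqref{eq:criterion} is of the right order. The partition with $\ell$ parts equal to $3\ell^2$ is not realizable, since $3\ell^2>\binom{\ell-1}{2}$, and it would satisfy \eqref{eq:criterion} if $12$ were replaced by $1/7$.

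Christo and Michelen derive their theorems from a different criterion \cite[Theorem 5]{CM}. We do not need it, but it follows quickly from our switching lemma, in the following explicit form.

\begin{theorem}\label{th:CM}
Let $\theta\in(0,1)$, $B>0$, $A\geq 18/\theta$ and $n\geq 24^4B^6$. Suppose that $\lambda,\mu,\nu\vdash n$ and that each $\rho\in\{\lambda,\mu,\nu\}$ satisfies
\begin{equation}\label{eq:CM}
\sum_{j:\,\rho_j>B\sqrt n}\rho_j\leq\frac{n}{2A^2}\qquad\text{and}\qquad\sum_{j:\,\rho_j\leq\sqrt n/A}\rho_j\geq\frac{\theta n}{A}\,.
\end{equation}
Then there is a binary contingency table with marginals $(\lambda,\mu,\nu)$.
\end{theorem}

\subsection{Additional related work}

The closest earlier condition to \eqref{eq:criterion} that we know is due to Behrens, Erbes, Ferrara, Hartke, Reiniger, Spinoza and Tomlinson \cite[Corollary 2.2]{Behrens}. They show that $d\vdash3n$ is the degree sequence of a $3$-uniform hypergraph if $d_1\leq\binom{r-1}{2}$ and $(d_1-1)r<3n$ for some positive integer $r$. Up to constants, this is \eqref{eq:criterion} with every $d_j$ replaced by $d_1$. The largest part of a random partition typically has order $\sqrt n\log n$ \cite{EL}, so their result already gives \cref{th:hypergraph} with probability $1-o(1)$. It cannot give the stated rate, because it requires $d_1=O(n^{2/3})$ and this fails with probability $e^{-o(\sqrt n)}$. To reach $e^{-c\sqrt n}$ one has to allow parts of size linear in $n$.

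Our tools are standard ones from the enumeration of graphs and hypergraphs. We work in a form of the configuration model \cite{Bollobas}. Switchings on three edges are used to remove loops by Dudek, Frieze, Ruci\'nski and \v{S}ileikis \cite{DFRS} and by Blinovsky and Greenhill \cite{BG}. The switching closest to ours is that of Kam\v{c}ev, Liebenau and Wormald \cite[Lemma 2.3]{KLW}. In the $3$-uniform case it replaces three disjoint edges by three edges that take one vertex from each. Their count lets the two auxiliary edges range over the whole hypergraph, and assumes $d_1=O(n^{2/3})$. What we add is to draw both auxiliary edges from one fixed matching, which makes their degrees irrelevant.

\subsection{Structure of the proof}

We write down $n$ triples with the correct degrees, allowing repetitions, and repair the faulty triples one at a time. \cref{sec:prelims} fixes the notation. To repair a triple $e$ we recombine it with two triples $f,g$ from a matching of size $m$. There are $m(m-1)$ choices for $(f,g)$, and each existing edge through a vertex of $e$ rules out at most two of them. A matching of size about $3\sqrt{d_1}$ is therefore enough, and \eqref{eq:criterion} lets us find one greedily. This proves \cref{th:criterion} in \cref{sec:switch}.

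In \cref{sec:random} we observe that the $\delta\sqrt n$ largest parts of a partition can be chosen in so few ways that they rarely hold a fixed fraction of its mass. This gives Theorems~\ref{th:hypergraph} and~\ref{th:table}. \cref{sec:CM} proves \cref{th:CM} and is not used elsewhere.

\section{Preliminaries: configurations}\label{sec:prelims}

A \emph{configuration} is an $n\times3$ matrix $X$ whose entries are called vertices. The \emph{degree} of a vertex is the number of entries equal to it. A \emph{rearrangement} of $X$ is obtained by permuting the entries within each column, and so it has the same degrees.

The \emph{support} of a row $e=(e_1,e_2,e_3)$ is the set $\{e_1,e_2,e_3\}$. When we say that rows are disjoint, or that a set meets a row, we refer to supports. Let $E(X)$ be the set of supports of size three. A row is \emph{redundant} if deleting it does not change $E(X)$, that is, if it has a repeated entry or has the same support as a row in another position. We call $X$ \emph{simple} if it has no redundant row. In that case $E(X)$ is a $3$-uniform hypergraph with the same degrees as $X$.

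For $\lambda,\mu,\nu\vdash n$, take distinct vertices $x_i,y_j,z_k$ and define a configuration $X(\lambda,\mu,\nu)$ as follows. Its first column lists $\lambda_1$ copies of $x_1$, then $\lambda_2$ copies of $x_2$, and so on. The second and third columns are formed in the same way from $\mu$ and the $y_j$, and from $\nu$ and the $z_k$.

\begin{fact}\label{fact:table}
If $X(\lambda,\mu,\nu)$ has a simple rearrangement, then there is a binary contingency table with marginals $(\lambda,\mu,\nu)$.
\end{fact}
\begin{proof}
Let $M(i,j,k)$ be the number of rows of the rearrangement that equal $(x_i,y_j,z_k)$.
\end{proof}

\section{Repairing a redundant row}\label{sec:switch}

The following lemma is the whole construction. Its last sentence is needed only for \cref{th:CM}.

\begin{lemma}\label{lem:switch}
Let $e$ be a redundant row of $X$ whose entries have degree at most $D$. Suppose that no set of at most $12\sqrt D$ vertices meets every row. Then $X$ has a rearrangement $X'$, which changes only $e$ and two other rows, such that $|E(X')|>|E(X)|$. If no row of $X$ has a repeated entry, then every redundant row of $X'$ is an unchanged row that was already redundant in $X$.
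\end{lemma}
\begin{proof}
Note that $D\geq1$, and set $m=\lfloor3\sqrt D\rfloor+1$. Choose $m$ rows one at a time, each disjoint from $e$ and from those chosen before it. This is possible because at each step there are at most $3m\leq12\sqrt D$ vertices to avoid. For an ordered pair $(f,g)$ of distinct chosen rows, consider the rearrangement
$$\begin{pmatrix}e_1&e_2&e_3\\ f_1&f_2&f_3\\ g_1&g_2&g_3\end{pmatrix}\longmapsto\begin{pmatrix}e_1&f_2&g_3\\ f_1&g_2&e_3\\ g_1&e_2&f_3\end{pmatrix}.$$
Each new row takes one entry from each of the disjoint rows $e,f,g$, so its support has size three.

Call $(f,g)$ \emph{blocked} if one of the new supports already lies in $E(X)$. That support has the form $\{e_i,u,v\}$, where one of $u,v$ lies in $f$ and the other in $g$. There are three choices for $i$ and at most $D$ members of $E(X)$ containing $e_i$. Since the chosen rows are disjoint, $\{u,v\}$ determines $(f,g)$ up to order. Hence at most $6D$ pairs are blocked. As
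$$m(m-1)>3\sqrt D\,(3\sqrt D-1)\geq6D\,,$$
some pair is not blocked. Let $X'$ be the corresponding rearrangement.

Deleting the redundant row $e$ removes nothing from $E(X)$. If $f$ and $g$ both have a repeated entry, then deleting them removes nothing either, and the new rows add at least one set. Otherwise one of $f,g$ has three distinct entries, one in each new row, so the three new supports are distinct. We then lose at most two sets and gain three. In both cases $|E(X')|>|E(X)|$.

Finally, if no row of $X$ has a repeated entry, then we are in the second case. The new supports then differ from each other and from the support of every row of $X$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of \cref{th:criterion}]
Start from any configuration with $n$ rows and degrees $d$; for the second assertion, start from $X(\lambda,\mu,\nu)$. A set of vertices meets at most as many rows as the sum of its degrees. So by \eqref{eq:criterion}, no set of at most $12\sqrt{d_1}$ vertices meets all $n$ rows of any rearrangement. Take a rearrangement $X$ that maximizes $|E(X)|$. By \cref{lem:switch} with $D=d_1$, it has no redundant row. Thus $E(X)$ is the required hypergraph, and \cref{fact:table} supplies the table.
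\end{proof}

The proof gives an algorithm running in time polynomial in $n$: at most $n$ switchings are needed, and each is found by a greedy choice of rows followed by a search over pairs.

\section{The largest parts and the proof of Theorems~\ref{th:hypergraph} and~\ref{th:table}}\label{sec:random}

Let $p(N)$ be the number of partitions of $N$, and let $\P_N$ be the uniform measure on them. We use that $p$ is non-decreasing, together with the estimate of Hardy and Ramanujan \cite{HR} in the weak form
\begin{equation}\label{eq:HR}
\log p(N)=(\kappa+o(1))\sqrt N,\qquad\kappa=\pi\sqrt{2/3}\,.
\end{equation}

\begin{proposition}\label{prop:head}
For each $\eta\in(0,1)$ there are $\delta\in(0,1)$ and $c>0$ such that, for all large $N$,
$$\P_N\Big(\sum_{j\leq\delta\sqrt N}\lambda_j\geq\eta N\Big)\leq e^{-c\sqrt N}\,.$$
\end{proposition}
\begin{proof}
Fix $\delta\in(0,1)$ and set $k=\lfloor\delta\sqrt N\rfloor$. We bound the number of possible heads $(\lambda_1,\ldots,\lambda_k)$ by the classical device of making the parts distinct. The numbers $\lambda_j+k-j$, for $1\leq j\leq k$, are distinct non-negative integers with sum at most $S=N+\binom k2$, and each of their $k!$ orderings determines the head. There are $\binom{S+k}{k}$ sequences of $k$ non-negative integers with sum at most $S$, and $S+k\leq2N$. Using $k!\geq(k/e)^k$, the number of heads is at most
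$$\frac1{k!}\binom{2N}{k}\leq\left(\frac{2e^2N}{k^2}\right)^k=\exp\left(\Big(\delta\log\frac{2e^2}{\delta^2}+o(1)\Big)\sqrt N\right).$$
A given head with sum at least $\eta N$ can be completed to a partition of $N$ in at most $p(\lfloor(1-\eta)N\rfloor)$ ways. By \eqref{eq:HR}, the probability in question is therefore at most
$$\exp\left(\Big(\delta\log\frac{2e^2}{\delta^2}-\kappa\big(1-\sqrt{1-\eta}\,\big)+o(1)\Big)\sqrt N\right).$$
The coefficient of $\sqrt N$ has a negative limit once $\delta$ is small enough.
\end{proof}

\begin{corollary}\label{cor:typical}
There are $\eps,c>0$ such that, for all large $N$, with $\P_N$-probability at least $1-2e^{-c\sqrt N}$ we have
\begin{equation}\label{eq:typical}
\lambda_1\leq\eps N\qquad\text{and}\qquad\sum_{j\leq12\sqrt{\eps N}}\lambda_j<\frac N3\,.
\end{equation}
\end{corollary}
\begin{proof}
Apply \cref{prop:head} with $\eta=1/3$ and set $\eps=(\delta/12)^2$; this gives the second inequality. Applying it again with $\eta=\eps$ gives the first.
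\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:hypergraph} and~\ref{th:table}]
A partition of $N=3n$ that satisfies \eqref{eq:typical} satisfies \eqref{eq:criterion}. Next, suppose that three partitions of $N=n$ each satisfy \eqref{eq:typical}, and pool their parts to form $d$. Then $d_1\leq\eps n$, so the sum in \eqref{eq:criterion} has at most $12\sqrt{\eps n}$ terms. Each of the three partitions contributes less than $n/3$ to it, and again \eqref{eq:criterion} holds.

By \cref{th:criterion} and \cref{cor:typical}, the failure probability in either theorem is at most $6e^{-c\sqrt n}$ for all large $n$. It is also less than $1$ for every $n$, since partitions with all parts equal to $1$ are realized by $n$ disjoint triples. After decreasing $c$, the bound $e^{-c\sqrt n}$ holds for all $n\geq1$.
\end{proof}

\section{Recovering the criterion of Christo and Michelen}\label{sec:CM}

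The hypothesis \eqref{eq:CM} need not imply \eqref{eq:criterion}. We can still use \cref{lem:switch}, provided that we repair the rows containing vertices of high degree first.

\begin{proof}[Proof of \cref{th:CM}]
Set $h=n/(2A^2)$. Call a vertex \emph{heavy} if its degree exceeds $B\sqrt n$, and \emph{light} if its degree is at most $\sqrt n/A$. By \eqref{eq:CM}, in $X(\lambda,\mu,\nu)$ the heavy vertices occur only in the first $\lfloor h\rfloor$ rows, and the last $\lceil\theta n/A\rceil$ rows contain only light vertices.

As long as there is a redundant row, apply \cref{lem:switch} to one, choosing a row $e$ that contains a heavy vertex whenever possible. The three columns have no vertex in common, so no row ever has a repeated entry. By the last assertion of the lemma, the redundant rows form a strictly shrinking set of unchanged rows of $X(\lambda,\mu,\nu)$. The process therefore ends in a simple rearrangement, and \cref{fact:table} applies. It remains to check the hypothesis of the lemma at each step.

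Suppose that $e$ contains a heavy vertex. Then every degree is at most $h$, and we take $D=h$. Since $e$ was available at all earlier steps, each of those steps treated a different one of the first $\lfloor h\rfloor$ rows. So at most $3h$ rows have changed, and at least $\theta n/A-3h\geq\theta n/(2A)$ rows still contain only light vertices. A set meeting all of these rows has size at least
$$\frac{\theta n/(2A)}{\sqrt n/A}=\frac{\theta\sqrt n}{2}\geq\frac{9\sqrt n}{A}>12\sqrt h\,.$$

Suppose instead that $e$ contains no heavy vertex, and take $D=B\sqrt n$. The degrees of the heavy vertices sum to at most $3h$. Hence a set of at most $12\sqrt D$ vertices meets at most
$$3h+12D^{3/2}=\frac{3n}{2A^2}+12B^{3/2}n^{3/4}<n$$
rows, where we used $A\geq18$ and $n\geq24^4B^6$.
\end{proof}

\end{document}
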